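\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\grad}{\operatorname{grad}}
\title{Poisson structures on graph connections\\ and the necessity of the $r$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fock and Rosly used classical $r$-matrices to lift the Atiyah--Bott Poisson
structure from the moduli of flat connections on a surface with holes to the
space of graph connections. We prove the converse of their theorem. Let the
lattice gauge group of a complex reductive group carry an arbitrary Poisson--Lie
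structure. A holomorphic Poisson lift on which it acts in a Poisson way exists
if and only if this structure comes from a solution of the classical Yang--Baxter
equation whose symmetric part is the Casimir element. The only exceptions occur
when the Atiyah--Bott bracket of a simple factor vanishes identically. For a
compact nonabelian group and a surface of positive genus we show that there is
no such lift, even a smooth one, for any Poisson--Lie structure.
\end{abstract}

\section{Introduction}

The combinatorial quantisation of Chern--Simons theory rests on a finite
dimensional model of the Poisson structure of Atiyah and Bott \cite{AB}. In this
model, due to Fock and Rosly \cite[Propositions 3 and 5]{FR}, one places at each
vertex of a graph a classical $r$-matrix whose symmetric part is the Casimir
element. The graph connections then form a Poisson manifold with a Poisson action
of the lattice gauge group, and the quotient is the moduli space of flat
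connections. The construction was later recast in quasi-Poisson terms
\cite{AKM,MT,LS} and in terms of mixed products \cite{LM,Mo}. It was also related
to dynamical $r$-matrices \cite{MS,Xu,Al}.

These works construct brackets from given algebraic data. Here we ask which data
can occur. Fock and Rosly remark, without proof, that nontrivial $r$-matrices
cannot be avoided, and we know of no proof in the literature. The obstruction has
to be global: on a dense open set where the boundary monodromy has a logarithm
there is even a gauge invariant Poisson lift \cite{Je,AKM}. We determine all
Poisson--Lie structures for which a global lift exists. No locality, algebraicity
or mapping class invariance is assumed of the lift.

In section \ref{gc} we state the results and reduce them to the value of one
constant. In section \ref{mh} we show that any lift singles out one hole of the
surface, as a cilium does. In section \ref{dyn} we extract a dynamical $r$-matrix
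from the lift and read off the constant from its poles. Compact groups are
treated in the Appendix.

Several tools are borrowed. The passage from Poisson actions to invariant
bivectors is the usual twist (see \cite{AKM,Mo}). The integrality argument of
section \ref{mh} is the Duistermaat--Heckman argument \cite{DH}, applied to
contravariant connections \cite{Fe}. The differential equation of section
\ref{dyn} is the rank one part of the dynamical Yang--Baxter equation \cite{EV}.
Its appearance on cross-sections of the standard structure is known
\cite{AKM,MS,Xu}.

\section{Graph connections and Poisson--Lie groups}\label{gc}

Let $S$ be a compact connected oriented surface of genus $p$ with $b\ge1$ holes.
Its fundamental group is free of rank $n=2p+b-1$. Let $G$ be a connected complex
reductive group, $\la\,,\ra$ a nondegenerate invariant form on its Lie algebra
$\g$, and $t=\sum e_i\otimes e_i$ the Casimir element. Choose a ciliated fat graph
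$l$ for $S$. The space ${\cal A}^l$ of graph connections has one copy of $G$ for
each edge. The gauge group ${\cal G}^l$ has one copy for each vertex, and we
denote its Lie algebra by $\h$.

Groups act on the left. The vector field of a Lie algebra element $x$ is
$\rho(x)$, so that $[\rho(x),\rho(y)]=-\rho([x,y])$. For a function $f$ define a
Lie algebra valued function $f'$ by $\la f',x\ra=\rho(x)f$. We call $f$
{\em invariant} if $f'=0$, and allow it to be defined only locally. For a bivector
with bracket $\{\,,\}$ we write $X_f=\{f,\cdot\}$ and
$\Jac(f_1,f_2,f_3)=\{f_1,\{f_2,f_3\}\}+\text{cyclic}$.

The part of the Fock--Rosly bivector which does not depend on the skew parts of
the $r$-matrices is
\[
B_0=\sum_{\text{vertices}}\ \sum_{\epsilon<\epsilon'}\ \sum_i
\bigl(X_i^{\epsilon}\otimes X_i^{\epsilon'}-X_i^{\epsilon'}\otimes X_i^{\epsilon}\bigr).
\]
Here $\epsilon,\epsilon'$ are ends of edges at the vertex, and $X_i^\epsilon$ is
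the action of $e_i$ at the end $\epsilon$. This bivector is gauge invariant, and
\begin{equation}\label{jac0}
\Jac_{B_0}(f_1,f_2,f_3)=-\la[f_1',f_2'],f_3'\ra .
\end{equation}
On invariant functions it gives the Atiyah--Bott bracket, which we normalise in
this way \cite{FR,Mo}. A bivector is a {\em lift} if it gives the same bracket of
invariant functions. It is enough to require this for global invariant functions,
since their differentials span the conormal space of a generic orbit.

Every holomorphic Poisson--Lie structure on ${\cal G}^l$ is a coboundary, as one
sees by averaging its cocycle over a maximal compact subgroup. It is therefore the
right translate minus the left translate of an element of $\Lambda^2\h$, which we
regard as a skew operator $R$ on $\h$. It need not be a product over the vertices.
The Jacobi identity says that the form on the left of (\ref{cs}) below is
invariant. This form vanishes on the centre, so
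\begin{equation}\label{cs}
\la[Rx,Ry],z\ra+\text{cyclic}=-\sum_{\s}c_\s\la[x_\s,y_\s],z_\s\ra ,
\end{equation}
with one constant $c_\s$ for each simple ideal $\s$ of $\h$. All $c_\s$ equal $1$
exactly when
\begin{equation}\label{yb}
[Rx,Ry]-R([Rx,y]+[x,Ry])=-[x,y].
\end{equation}
This is the classical Yang--Baxter equation for the $r$-matrix with skew part $R$
and symmetric part the sum of the Casimir elements $t$ at the vertices.

\begin{proposition}\label{main}
Assume that $n\ge2$. If $S$ is a sphere with three holes, assume also that $\g$ has
no simple ideal $\mathfrak{sl}_2$. Let ${\cal G}^l$ carry any holomorphic
Poisson--Lie structure, given by $R$. The following are equivalent.

a) ${\cal A}^l$ has a holomorphic Poisson structure which is a lift and for which
the action of ${\cal G}^l$ is Poisson.

b) $R$ satisfies eq.(\ref{yb}).
\end{proposition}

\begin{proposition}\label{compact}
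Let the structure group be compact, connected and nonabelian, with a definite form
$\la\,,\ra$, and let $p\ge1$. Then the space of graph connections has no smooth
Poisson lift for which the gauge action is Poisson, whatever the Poisson--Lie
structure on the gauge group. For $p=0$, under the assumptions of
Proposition~\ref{main}, it has no real algebraic one.
\end{proposition}

{\em Remark 1.} The assumptions of Proposition \ref{main} are sharp. In the
excluded cases the Atiyah--Bott bracket of some simple factor is zero. One can
then take both the bivector and $R$ to be zero on that factor, and a) holds
without b).

{\em Remark 2.} A double Poisson bracket on ${\mathbb C}[\pi_1S]$ gives an
invariant Poisson structure on ${\rm Hom}(\pi_1S,GL_3)$ \cite{VdB}. Proposition
\ref{main} with $R=0$ shows that for $n\ge2$ no double Poisson bracket induces the
Goldman bracket \cite{Go}. Thus the double quasi-Poisson bracket of \cite{MT}
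cannot be replaced by a double Poisson one.

{\em Remark 3.} Lifts are not unique. Any equivariant map
$\gamma:{\cal A}^l\to{\cal G}^l$ gives an automorphism $m\mapsto\gamma(m)m$, which
carries invariant lifts to invariant lifts. We do not classify lifts modulo these
automorphisms. We also leave open the smooth case of Proposition \ref{compact} in
genus zero.

\medskip
We now reduce Proposition \ref{main} to a graph with one vertex. Put
$B_R(df_1,df_2)=\la Rf_1',f_2'\ra$. The action is Poisson for a bivector $B$ if and
only if $Q=B-B_R$ is invariant. In that case the Schouten bracket of $Q$ and $B_R$
vanishes, and eq.(\ref{cs}) gives
\begin{equation}\label{twist}
\Jac_B(f_1,f_2,f_3)=\Jac_Q(f_1,f_2,f_3)
+\sum_\s c_\s\la[f'_{1,\s},f'_{2,\s}],f'_{3,\s}\ra .
\end{equation}
So b) implies a), with $B=B_0+B_R$. This is the construction of Fock and Rosly.

For the converse fix $\s$, that is, a vertex and a simple factor of $G$. Passing
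to a finite covering, we may suppose that $G$ is a product of a torus and simply
connected simple groups. Then ${\cal A}^l$ is a product too. Divide the chosen
factor of ${\cal A}^l$ by the gauge groups at the other vertices. Replace the
remaining factors by a ball $N$, their local orbit space near a generic point. The
invariant bivector $Q$ descends, and we arrive at the following situation.

Let $G$ be simple and simply connected. It acts by conjugation on
$P={\rm Hom}(\pi_1S,G)\simeq G^n$, and trivially on a connected manifold $N$. A
{\em $c$-structure} is an invariant holomorphic bivector $Q$ on $P\times N$ with
two properties. First,
\begin{equation}\label{jac}
[X_{f_1},X_{f_2}]-X_{\{f_1,f_2\}}=-c\,\rho([f_1',f_2']).
\end{equation}
Second, the bracket of an invariant function on $P$ with an invariant function on
$P\times N$ is their Atiyah--Bott bracket along $P$.

By eq.(\ref{twist}), a Poisson structure as in a) gives a $c_\s$-structure. It
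remains to prove the following.

\begin{proposition}\label{cone}
Let $n\ge2$, and exclude the case $G=SL_2$, $(p,b)=(0,3)$. If a $c$-structure
exists, then $c=1$.
\end{proposition}

These assumptions and a $c$-structure $Q$ are fixed in the next two sections. Note
that by eq.(\ref{jac}) the field $X_f$ preserves $Q$ whenever $f$ is invariant.

\section{Monodromies around holes}\label{mh}

Fix a maximal torus $T$ with Lie algebra $\ft$ of dimension $\nu$, roots $\Delta$,
coroots $h_\alpha$ and Weyl group $W$. Let $\mu_j:P\to G$ be the monodromy around
the $j$-th hole. We describe its image in $T/W$ by an element $e^{2\theta_j}$ with
$\theta_j\in\ft$. The singular values of $\theta_j$ form the {\em walls}
$\alpha(\theta_j)\in\pi\ii\,{\mathbb Z}$. Recall that $G\to T/W$ is flat, has
normal fibres, and is a submersion exactly at the regular elements \cite{St}.

Let $P^*\subset P$ be the set of points with finite stabiliser. Let
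$P^\circ\subset P^*$ be the subset where all $\mu_j$ are regular semisimple. Both
are Zariski open. A {\em boundary function} is a local holomorphic function $F$ of
the images of $\mu_1,\dots,\mu_b$ in $T/W$. On $P^\circ$ we write
$\grad_jF\in\ft$ for its gradient in $\theta_j$. We use three standard facts.

(I) The map $\Phi:P^*\times G^b\to G^b$,
$\Phi(m,g)=(g_j\mu_j(m)g_j^{-1})_j$, is a submersion. Indeed, the cokernel of
$H^1(S,\g_m)\to H^1(\partial S,\g_m)$ embeds in
$H^2(S,\partial S;\g_m)\simeq H_0(S,\g_m)=0$.

(II) Boundary functions are central for the Atiyah--Bott bracket. On $P^\circ$, the
fields $X_f$ with $f$ invariant, together with $\rho(\g)$, span the tangent spaces
to the level sets of $(\theta_1,\dots,\theta_b)$ \cite{FR,GHJW}.

(III) Placing the vertex on the $j$-th boundary circle gives a $1$-structure
$B^{(j)}$ on $P$, with group valued moment map $\mu_j$. Its Hamiltonian field for a
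boundary function is $\rho(\grad_jF)$, where $\ft$ is identified with the
centraliser of $\mu_j$ \cite{AKM,LS}. The sign here fixes a common orientation of
the boundary circles.

We also need a supply of points of $P^*$. Let $\phi:SL_2\to G$ be a principal
homomorphism. Its neutral element $h_0\in\ft$ has $\alpha(h_0)=2$ for every simple
root $\alpha$. The image of a Borel subgroup of $SL_2$ has finite centraliser in
$G$.

\begin{proposition}\label{path}
For each $k$ there is a continuous path $m(\tau)$, $0\le\tau\le\pi$, in $P^*$ along
which $\mu_k$ is the image under $\phi$ of a noncentral matrix of trace
$2\cos\tau$. In particular $\mu_k$ is regular at both ends, and unipotent at
$\tau=0$.
\end{proposition}

{\em Proof.} We construct representations in $SL_2$, compose them with $\phi$, and
send unused generators to $1$. If $b\ge2$, the $k$-th boundary loop belongs to a
free basis. Send it and one more basis element to
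\[
\begin{pmatrix}e^{\ii\tau}&1\\0&e^{-\ii\tau}\end{pmatrix},\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
These generate a Zariski dense subgroup. If $b=1$, send the generators of one
handle to
\[
\begin{pmatrix}2&1\\0&1/2\end{pmatrix},\qquad
\begin{pmatrix}2&0\\y&1/2\end{pmatrix}.
\]
These are semisimple of infinite order and never commute, so the Zariski closure
of the group they generate contains a Borel subgroup. Their commutator is not $-1$,
because their traces are nonzero. Its trace is a quadratic polynomial in $y$, and
we let $y(\tau)$ be a continuous solution of the equation
$\text{trace}=2\cos\tau$. $\Box$

\medskip
For a boundary function $F$ the field $X_F$ kills all invariant functions. Hence on
$P^*\times N$
\[
X_F=\rho(\xi_F)
\]
for a unique equivariant holomorphic map $\xi_F$ with values in $\g$. For invariant
$f$ on $P$ we have $[X_f,X_F]=0$, that is,
\begin{equation}\label{flat}
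X_f\,\xi_F=0 .
\end{equation}
Taking $f$ to be another boundary function, we see that the $\xi_F$ commute with
each other. At a point of $P^\circ\times N$, with the $\theta_j$ chosen, the joint
generalised eigenvalues of the operators $\ad\xi_F$ have the form
\[
F\mapsto\sum_jV_j(\grad_jF),\qquad V=(V_1,\dots,V_b)\in(\ft^*)^b .
\]
We call these $V$ the {\em weights}. They span a space of dimension at most $\nu$,
since the semisimple parts of the $\xi_F$ lie in one Cartan subalgebra. By
eq.(\ref{flat}) and (II), they are locally constant along the level sets of
$(\theta_1,\dots,\theta_b)$ in each $P^\circ\times\{z\}$.

\begin{proposition}\label{weights}
There is a hole $j_0$ such that the nonzero weights are the roots
$\alpha\in\Delta$ placed in the $j_0$-th component, each with multiplicity one. In
other words, $Q$ has the same weights as $B^{(j_0)}$.
\end{proposition}

{\em Proof. Step 1: the weights are locally constant.} Fix $k$. There is a point of
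$P^*$ where $\mu_k$ is semisimple and not regular. If $\nu\ge2$, take $m(\pi/2)$;
there the roots of height two are trivial on $\mu_k$. If $\nu=1$ and $b=1$, send
one handle to two anticommuting matrices, so that $\mu_1=-1$. If $\nu=1$ and
$b\ge2$, then $n\ge3$, and we take $\mu_k=1$ and two other basis elements generic.

By (I) we may suppose that the other $\mu_j$ are regular semisimple at this point.
Let $\mu_k$ be conjugate to $e^{2\theta^0}$, and let $\beta$ be a root with
$\beta(\theta^0)\in\pi\ii\,{\mathbb Z}$. Take a local section of $\Phi$ through
the point. For regular $\theta_k$ near $\theta^0$, apply it to
\[
(e^{2\theta_1},\dots,u\,e^{2\theta_k}u^{-1},\dots,e^{2\theta_b}),
\qquad u\in SU(2)_\beta .
\]
This gives a small two-sphere in a level set in $P^\circ$. Project it along the
orbits to a small slice $\Sigma$. The slice is a Poisson manifold, and the sphere
lies in one of its symplectic leaves $L$.

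Fix $z\in N$. Equivariant maps to $\g$ are the sections of a vector bundle over
$\Sigma$. The fields $X_f$ act on them, and by eq.(\ref{jac}) this action is a flat
contravariant connection $D$. By eq.(\ref{flat}) it preserves the generalised
eigenbundle $E\to L$ of any weight $V$.

Choose a smooth splitting $\eta:TL\to T^*\Sigma|_L$ of the anchor. Then
$D_\eta+\bar\partial$ is an ordinary connection on $\det E$. Since $D$ is flat, the
curvature of this connection is the action of the curvature of $\eta$. The latter
is a two-form on $L$ with values in the conormal bundle, and it does not depend on
$Q$. The conormal bundle is trivialised by the differentials of the $\theta_j$,
and a conormal vector $dF$ acts on $\det E$ by
${\rm rk}(E)\sum V_j(\grad_jF)$. As $V$ is constant on $L$, the degree of $E$ on
the sphere is ${\rm rk}(E)\,\ell(V)$, for a linear functional $\ell$ independent
of $Q$.

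We compute $\ell$ from the structures $B^{(j)}$, whose eigenbundles of nonzero
weight are the root lines of $\mu_j$. For $j\ne k$ these lines extend over
$\Sigma$ and have degree $0$. For $j=k$ the line of $\alpha$ is a homogeneous
bundle on $SU(2)_\beta/U(1)$, of degree $\pm\alpha(h_\beta)$. The sign depends only
on the orientation of the sphere. Therefore
\begin{equation}\label{deg}
\deg E=\pm\,{\rm rk}(E)\,V_k(h_\beta).
\end{equation}

Thus every $V_k(h_\beta)$ is rational on the spheres. The spheres meet all nearby
level sets, so this holds on a nonempty open subset of $P^\circ\times N$. There the
polynomial $\prod_V(\zeta-V_k(h_\beta))$ is locally constant.

This polynomial is holomorphic on the $W$-covering of $P^\circ\times N$ obtained by
choosing $e^{2\theta_k}\in T$. The covering is connected. Indeed, at $m(0)$ the map
to $T/W$ given by $\mu_k$ is a submersion with value $1$, so the local monodromy
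there is all of $W$. Hence the polynomial is constant, and the same holds with
$h_\beta$ replaced by any $wh_\beta$. These vectors span $\ft$, so $V_k$ takes only
finitely many values. As $k$ was arbitrary, the weights are locally constant.

{\em Step 2: at most one component is nonzero.} By (I), near $m(0)$ there are
points where $\mu_k$ is regular unipotent and the other $\mu_j$ are regular
semisimple. Small loops near such a point show that the set of weights is invariant
under $W$ acting on the $k$-th component alone. If some $V_k\ne0$, the span of the
weights therefore contains the whole $k$-th copy of $\ft^*$. Its dimension is at
most $\nu$, so it equals this copy.

{\em Step 3: the trivial connection.} Put $U=H_1(S,{\mathbb C})$, and let
$\gamma_k\in U$ be the boundary classes, so that $\sum\gamma_k=0$. Half the
logarithms of the monodromies along a free basis give equivariant coordinates
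$x\in{\rm Hom}(U,\g)$ near the trivial connection. We write $x_u=x(u)$ and
$q_u=\frac12\la x_u,x_u\ra$.

Fix $z\in N$, and let $\delta$ be the $\Lambda^2TP$-component of $Q-B^{(1)}$ along
$P\times\{z\}$. It is invariant and vanishes on pairs of invariant functions. So
its lowest Taylor term vanishes on pairs of invariant polynomials. The constant
term has the form $\omega\otimes t$ with $\omega\in\Lambda^2U^*$. Evaluating it on
$q_u,q_w$ gives $\omega(u,w)\la x_u,x_w\ra=0$, whence $\omega=0$.

Suppose that $b\ge2$. The invariant trilinear forms on $\g$ are spanned by
$\la\cdot,[\cdot,\cdot]\ra$ and, for $\mathfrak{sl}_r$ with $r\ge3$, a symmetric
form $d$. So the linear term of $\delta$ is given by
\[
\{\la x_u,y\ra,\la x_w,y'\ra\}=\la x_{A(u,w)},[y,y']\ra+d(x_{A'(u,w)},y,y'),
\]
with $A$ symmetric and $A'$ skew. Evaluating on $q_u,q_w$ gives
$A'(u,w)\,u\,w=0$ in $S^3U$. Hence the second term is absent.

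Those $A$ for which this bracket vanishes on invariants form a $GL(U)$-submodule of
$S^2U^*\otimes U$. The latter is the sum of two nonisomorphic irreducible modules.
One of them consists of
\begin{equation}\label{lambda}
A(u,w)=-\lambda(u)w-\lambda(w)u,\qquad\lambda\in U^* .
\end{equation}
For such $A$ the Hamiltonian field of an invariant $f$ is
$\rho(\partial_\lambda f)$, where $\partial_\lambda f\in\g$ is the gradient of $f$
in the direction $\lambda$. So this summand lies in the submodule.

The submodule is not everything, because the product Lie--Poisson bracket on $\g^n$
does not vanish on invariants. Suppose it did. At a generic point $(x_1,\dots,x_n)$
the conormal space of the orbit has dimension $(n-1)\dim\g$, and the Poisson tensor
has a kernel of dimension $n\nu$. The image of the conormal space would be tangent
to the orbit and would preserve $\sum x_j$, so its dimension would be at most
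$\nu$. This gives $(n-1)\dim\g\le(n+1)\nu$. Since $\dim\g\ge3\nu$, with equality
only for $\mathfrak{sl}_2$, we would be in the excluded case. Thus $A$ has the form
(\ref{lambda}).

Now put $F_k=\frac12\la\theta_k,\theta_k\ra$ with $\theta_k$ small, and
$\Theta_k=\frac12\log\mu_k$. Along a generic ray $\varepsilon x$ we claim that
\begin{equation}\label{lead}
\xi_{F_k}=\kappa_k\Theta_k+o(|\Theta_k|),\qquad\sum_k\kappa_k=1 .
\end{equation}
On such a ray $\rho/\varepsilon$ tends to an injective map. If $b\ge2$, then
$\Theta_k=\varepsilon x_{\gamma_k}+O(\varepsilon^2)$ with $\gamma_k\ne0$, and
$\partial_\lambda q_u=\lambda(u)x_u$. By (III), eq.(\ref{lead}) holds with
$\kappa_1=1+\lambda(\gamma_1)$ and $\kappa_k=\lambda(\gamma_k)$ for $k>1$. If
$b=1$, then $\Theta_1$ has order $\varepsilon^2$, and
$\delta(dF_1,\cdot)=O(\varepsilon^4)$. So eq.(\ref{lead}) holds with $\kappa_1=1$.

The leading term of $\Theta_k$ ranges over a dense subset of $\g$. The eigenvalues
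of $\ad\xi_{F_k}$ are the numbers $V_k(\theta_k)$. Comparing with eq.(\ref{lead}),
we find that the $V_k$ are the $\kappa_k\alpha$, $\alpha\in\Delta$, together with
$\nu$ zeros. By Step 2 at most one $\kappa_k$ is nonzero, and so it equals $1$.
$\Box$

\section{The dynamical $r$-matrix}\label{dyn}

Write $\mu=\mu_{j_0}$ and $\theta=\theta_{j_0}$. Let $Y$ be the space of triples
$(m,z,\theta)\in P^*\times N\times\ft$ such that $\mu(m)$ and $e^{2\theta}$ have the
same image in $T/W$. Let $Y^\circ$ be the part where $\theta$ lies on no wall. It
is a covering of an open subset of $P^*\times N$. By (I), the map $\theta:Y\to\ft$
is flat with normal fibres. Hence it is open and $Y$ is normal.

Proposition \ref{weights} extends to $Y^\circ$ by continuity. It shows that
$\xi_F$ is regular semisimple for a generic function $F(\theta)$. Hence there is a
holomorphic family of linear maps $\iota:\ft\to\g$, each onto a Cartan subalgebra
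and matching the roots, such that
\begin{equation}\label{iota}
X_F=\rho(\iota\grad F)\qquad\text{for } F=F(\theta).
\end{equation}
Each $\iota$ is an isometry, since $\la\,,\ra$ is a multiple of the Killing form.

Given $\theta_0\in\ft$, put $F=\frac12\la\theta-\theta_0,\theta-\theta_0\ra$ and
\[
\Xi=\xi_F=\iota(\theta-\theta_0),\qquad\Xi_x=\la\Xi,x\ra .
\]
Then $\Xi_x'=[\Xi,x]$. Both $\rho(\g)$ and $X_F=\rho(\Xi)$ preserve $Q$, which gives
$\sum_i\rho(e_i)\wedge X_{\Xi_{e_i}}=0$. The fields $\rho(e_i)$ are independent, so
Cartan's lemma yields an equivariant symmetric operator $s$ on $\g$ with
\begin{equation}\label{sdef}
X_{\Xi_x}=\rho(sx),\qquad\{\Xi_x,\Xi_y\}=\la sx,[\Xi,y]\ra .
\end{equation}
It is holomorphic at all points of $P^*\times N$ where $F$ is. Skew symmetry of the
bracket shows that $s$ commutes with $\ad\Xi$.

Let $I$ be an invariant polynomial on $\g$. Then $X_{I(\Xi)}=\rho(s\nabla I(\Xi))$
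by eq.(\ref{sdef}), and $X_{I(\Xi)}=\rho(\nabla I(\Xi))$ by eq.(\ref{iota}). Recall
that the differentials of the basic invariants are independent exactly at the
regular elements, where their gradients span the centraliser \cite{Ko}. Hence
\begin{equation}\label{sone}
s=1\ \text{ on the centraliser of $\Xi$, wherever $\Xi$ is regular.}
\end{equation}

Fix a root $\alpha$ and put $a=\alpha(\theta-\theta_0)$. Where $\Xi$ is regular
semisimple, $s$ acts on the root spaces of $\pm\alpha$ by the same scalar $\sigma$.
We set $v=\sigma/a$.

\begin{proposition}\label{riccati}
The function $v$ does not depend on $\theta_0$. It is holomorphic on $Y^\circ$ and
satisfies
\begin{equation}\label{ric}
X_v=(c-v^2)\,X_{\alpha(\theta)} .
\end{equation}
\end{proposition}

{\em Proof.} Work at a point of $Y^\circ$, with $\theta-\theta_0$ regular in $\ft$.
Choose root vectors $e_\pm$ of $\iota(\ft)$ at this point, for the roots
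$\pm\alpha$, with $\la e_+,e_-\ra=1$. Put $t_\alpha=[e_+,e_-]$ and
$f_\pm=\Xi_{e_\pm}$. Then $X_a=\rho(t_\alpha)$ and $\{f_+,f_-\}=-a\sigma$ at the
point.

Nearby, $\iota$ is obtained from its value at the point by conjugation with a
holomorphic $G$-valued function $g$, equal to $1$ at the point. So
$df_\pm=\pm a\la dg,e_\pm\ra$ there, and
\[
v=Q\bigl(\la dg,e_+\ra,\la dg,e_-\ra\bigr).
\]
This does not involve $\theta_0$, which proves the first two assertions.

We now apply eq.(\ref{jac}) to $f_+,f_-$. Equivariance gives
$\rho(x)s=[\ad x,s]$. Using eq.(\ref{sone}), we find that the derivative of $se_-$
along $\rho(se_+)$ is $(\sigma^2-\sigma)t_\alpha$. The derivative of $se_+$ along
$\rho(se_-)$ is its negative. Hence at the point
\[
[X_{f_+},X_{f_-}]=\bigl(2(\sigma^2-\sigma)-\sigma^2\bigr)\rho(t_\alpha)
=(\sigma^2-2\sigma)X_a .
\]
The function $-\{f_+,f_-\}=\la(\ad\Xi)s\,e_+,e_-\ra$ is a diagonal entry of
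$(\ad\Xi)s$ in a basis which diagonalises it at the point. Its differential there is
that of the eigenvalue $a\sigma=a^2v$. So
\[
-X_{\{f_+,f_-\}}=2\sigma X_a+a^2X_v .
\]
Finally, $[f_+',f_-']=-a^2t_\alpha$. Thus eq.(\ref{jac}) reads
$\sigma^2X_a+a^2X_v=c\,a^2X_a$. $\Box$

\begin{proposition}\label{pole}
Consider a point of $Y$ at which $\mu$ is regular and $\theta$ lies on the wall
$\alpha(\theta)=\pi\ii k$ and on no other wall. Near this point
\[
v=\sqrt c\,\coth\bigl(\sqrt c\,(\alpha(\theta)-\pi\ii k)\bigr),
\]
where for $c=0$ the right side means $1/(\alpha(\theta)-\pi\ii k)$.
\end{proposition}

{\em Proof.} Take $\theta_0$ on the same wall, such that $\pm\alpha$ are the only
roots vanishing on $\theta-\theta_0$ at the point. Then
$a=\alpha(\theta)-\pi\ii k$. The functions $F$ and $a^2$ are invariant under the
reflection in the wall. So they, $\Xi$ and $s$ are holomorphic near the point of
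$P^*\times N$.

The invariants of $\Xi$ give local coordinates on the quotient of $\ft$ by this
reflection, hence on $T/W$. By (I) and the regularity of $\mu$, their differentials
are independent. Thus $\Xi$ is regular, and $a^2=0$ is a smooth hypersurface.

The generalised eigenspaces of $\ad\Xi$ for the eigenvalues $0,\pm a$ form a bundle
$\mathfrak l$ of rank $\nu+2$, preserved by $s$. The trace of $s$ on $\mathfrak l$
is $\nu+2\sigma$, so $\sigma$ is holomorphic across the hypersurface. On the
hypersurface $\ad\Xi$ is nilpotent on $\mathfrak l$. The operator $s-1$ commutes
with it and, by eq.(\ref{sone}), kills its kernel. Therefore $s-1$ maps
$\ker(\ad\Xi)^{j+1}$ to $\ker(\ad\Xi)^j$ and is nilpotent on $\mathfrak l$. We
conclude that $\sigma=1$ where $a=0$.

Put
\[
u=\int_0^{a/\sigma}\frac{dw}{1-cw^2}.
\]
Eq.(\ref{ric}) gives $X_{u-a}=0$. The integral is odd in its upper limit, so
$u-a=a\psi$, where $\psi$ is a holomorphic function of $a^2$ and $\sigma$. On the
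hypersurface $\psi=1/\sigma-1=0$. Hence $a^2\psi^2$ is a holomorphic function which
vanishes on the hypersurface and is constant along every Hamiltonian field.

Now $a^2$ is an invariant function of $\Xi$ with nonzero gradient. By
eqs.(\ref{sdef}) and (\ref{sone}), $X_{a^2}\ne0$ at the point. So some Hamiltonian
field is transversal to the hypersurface, and $a^2\psi^2$ vanishes identically. Thus
$u=a$, which is the assertion. $\Box$

\medskip
{\em Proof of Proposition \ref{cone}.} Let $\alpha$ be a simple root, and take the
path of Proposition \ref{path} for the hole $j_0$. The points
$(m(\tau),z,\ii\tau h_0/2)$ lie in one connected component $Y_0$ of $Y$, and
$\alpha(\theta)=\ii\tau$ along them. Since $Y_0$ is normal, $Y_0\cap Y^\circ$ is
connected.

At both ends of the path $\mu$ is regular, and the map $\theta$ is open. So $Y_0$
contains points as in Proposition \ref{pole} with $k=0$ and with $k=1$. By analytic
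continuation,
\[
v=\sqrt c\,\coth\bigl(\sqrt c\,\alpha(\theta)\bigr)
 =\sqrt c\,\coth\bigl(\sqrt c\,(\alpha(\theta)-\pi\ii)\bigr)
\]
on $Y_0\cap Y^\circ$. This is impossible for $c=0$, and otherwise it forces
$\sqrt c$ to be an integer. Take it positive, and suppose that $\sqrt c\ge2$. The
path meets the hyperplane $\alpha(\theta)=\pi\ii/\sqrt c$, which is not a wall. By
openness this hyperplane also meets $Y_0\cap Y^\circ$. There the formula gives $v$ a
pole, contrary to Proposition \ref{riccati}. Hence $c=1$. This also completes the
proof of Proposition \ref{main}. $\Box$

\section*{Appendix. Compact groups}

Here we prove Proposition \ref{compact}. It is known that eq.(\ref{yb}) has no real
skew solution on a compact nonabelian algebra $\h$. Indeed, $(R+1)(R-1)^{-1}$ would
be an orthogonal automorphism without fixed vectors. But a semisimple automorphism
of the semisimple algebra $[\h,\h]$ always has one \cite{BM}. An algebraic lift
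extends to the complexification, so the statement for $p=0$ follows from
Proposition \ref{main}.

Let $p\ge1$, and let $K$ be the structure group. Eqs.(\ref{cs}) and (\ref{twist})
remain valid, and it suffices to show that every $c_\s$ equals $1$. Analytic
continuation is no longer available, and we use compactness instead.

\medskip
{\em Reduction to $SU(2)$.} Divide by the gauge groups at all vertices except the
vertex of $\s$. This gives an invariant bivector $Q$ on $K^n$. Choose a root of
$\s$. Let $T_0$ be the identity component of its kernel in a maximal torus of $K$,
and let $L$ be the centraliser of $T_0$. Then $L^n$ is the fixed set of $T_0$.

Define the bracket of two functions on $L^n$ by extending them to
$T_0$-invariant functions, taking the bracket and restricting (cf.\ \cite{PX}). The
differentials of the extensions along $L^n$ are uniquely determined, so this is
well defined. The bracket of two extensions is again $T_0$-invariant, so the
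Jacobiator restricts as well. This operation takes $B_0$ to the corresponding
bivector for $L$. Near a generic point of $L^n$ the slice theorem extends
$L$-invariant functions to $K$-invariant ones, so lifts go to lifts.

The group $L$ is finitely covered by $SU(2)\times T_0$. We obtain a smooth real
$c$-structure on $P\times N$, where $c=c_\s$, $P=SU(2)^n$, and $N=T_0^n$ is compact.
Write $e^{\pm\ii\tau_j}$, $0\le\tau_j\le\pi$, for the eigenvalues of $\mu_j$, so that
$\alpha(\theta_j)=\ii\tau_j$. The level sets of $(\tau_1,\dots,\tau_b)$ in $P$ are
connected, by the connectedness of the fibres of group valued moment maps
\cite{AMM}. The set $P^\circ$ is connected, as its complement has codimension at
least two.

\medskip
{\em Reduction to one hole.} The weights are $0$ and
$\pm(k_1\alpha,\dots,k_b\alpha)$ with real $k_j$, and they vary continuously. By (I),
the commutator map $SU(2)^2\to SU(2)$ is a proper surjective submersion over the
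contractible set $SU(2)\setminus\{1\}$. So it has a smooth section there.

Suppose that no sum $\sum\pm\tau_j$ lies in $2\pi{\mathbb Z}$. Then the whole level
set lies in $P^*$. Let $\mu_j$ run over its conjugacy class and keep the other
boundary monodromies diagonal and fixed. Solve the surface relation on one handle by
means of the section, leaving the other handles trivial. We get a sphere in the
level set, on which the root lines of $\mu_j$ have degree $\pm2$ and those of the
other monodromies have degree $0$. The proof of eq.(\ref{deg}) applies, with
$P^*/SU(2)$ in place of the slice, and gives $2k_j\in{\mathbb Z}$. Hence
$\pm(k_1,\dots,k_b)$ is constant on $P^\circ\times N$.

Let $\tau_j\to\pi$ with the other angles fixed and generic. The sphere shrinks to a
point of $P^*$. If $k_{j'}\ne0$ for some $j'\ne j$, the eigenlines of
$\xi_{\tau_{j'}}$ extend over this point. They then have degree zero, so $k_j=0$.

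Thus there is a $j_0$ such that $k_j=0$ for all $j\ne j_0$. For these $j$ the
Hamiltonian field of ${\rm tr}\,\mu_j$ vanishes. So all Hamiltonian flows preserve
the submanifold $\{\mu_j=1,\ j\ne j_0\}$, and $Q$ is tangent to it. The same is true
of $B^{(j_0)}$, which restricts to the Fock--Rosly bivector of the surface with these
holes filled. We may therefore assume that $b=1$.

\medskip
{\em One hole.} Write $\tau=\tau_1$. The case $b=1$ of Step 3 uses only Taylor's
formula, and it gives $k_1=\pm1$. So eqs.(\ref{iota})--(\ref{ric}) hold for
$0<\tau<\pi$, with $\g$ complexified. By eq.(\ref{ric}), $v$ is killed by $X_f$ for
every invariant $f$ on $P$. By (II) and connectedness of the level sets, it depends
only on $\tau$ and $z\in N$. We claim that $|v|\to\infty$ at both ends of the
interval, uniformly in $z$.

For $\tau\to0$ take $\theta_0=0$, and rescale the coordinates at the trivial
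connection by $x=\varepsilon y$. Near a generic $y$, the tensors $\varepsilon^2Q$
and $\varepsilon^{-2}\Xi$ extend smoothly to $\varepsilon=0$. Their limits depend
only on the constant term of $Q$ along $P$, which is that of $B^{(1)}$. By
eq.(\ref{sdef}), $\sigma$ therefore has the same limit as for $B^{(1)}$. For
$B^{(1)}$ Proposition \ref{pole} gives $\sigma=a\coth a$, so this limit is $1$.

For $\tau\to\pi$ take $\alpha(\theta_0)=\pi\ii$. The compact set $\{\mu=-1\}$ lies in
$P^*$, and $F$, $\Xi$, $s$ are smooth near it. Along this set $\Xi$ vanishes and, by
(I), $\la\Xi,\Xi\ra=2F$ has a Hessian of rank three. So $\Xi$ is a submersion there,
and takes all directions arbitrarily close to each point of the set. Since
$s\Xi=\Xi$, it follows that $s=1$ on the set. Again $\sigma\to1$, and the claim is
proved.

The field $X_\tau$ has no zeros for $0<\tau<\pi$. So there is a one-form $\eta$ on
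this region such that the field $Z=Q(\eta,\cdot)$ satisfies $Z\tau=1$. By
compactness, a trajectory of $Z$ runs through all values $0<\tau<\pi$. Along it
eq.(\ref{ric}) becomes
\[
\frac{dv}{da}=c-v^2,\qquad a=\ii\tau .
\]
The solution with a pole at $a=0$ is $\sqrt c\,\coth(\sqrt c\,a)$. Its next pole on
the imaginary axis must be at $a=\pi\ii$. This happens only for $c=1$. $\Box$

\end{document}
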